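\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\thin}{thin}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\divergence}{div}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{A Short Proof of Generic Scarring for Minimal Hypersurfaces in Manifolds Thick at Infinity with a Thin Foliation at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Xingzhe Li. In dimensions $3$ to $7$, for a generic complete metric that is thick at infinity and has a thin foliation at infinity, every connected, closed, embedded, $2$-sided, stable minimal hypersurface $S$ is a limit of normalized closed minimal hypersurfaces of diverging area. The proof uses only the ordinary volume spectrum of closed manifolds. It needs neither free boundary min-max theory nor a multiplicity one theorem. It also shows that the scarring hypersurfaces can be taken connected, with their area away from $S$ at most logarithmic in their total area.
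\end{abstract}
\maketitle

\section{Introduction}

Almgren--Pitts theory \cite{Pitts,SS} produces a minimal hypersurface in every closed manifold of dimension $3$ to $7$. Its multiparameter version, developed by Marques--Neves \cite{MN17}, has led to the Weyl law for the volume spectrum \cite{LMN}, to Song's solution of Yau's conjecture \cite{SongYau}, and to Zhou's multiplicity one theorem \cite{Zhou}. Part of this theory extends to complete non-compact manifolds when the ends are suitably controlled \cite{Gro14,SongThick}.

These tools also tell us where minimal hypersurfaces lie. For a generic metric on a closed manifold they are dense \cite{IMN}, some sequence of them equidistributes on average \cite{MNS}, and other sequences concentrate, or \emph{scar}, along each stable hypersurface, as shown by Song--Zhou \cite{SZ}. X.~Li \cite[Theorem 1.1]{Li} extended the scarring theorem to the class
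\[
\G:=\mathcal{F}_{\thin}\cap\Int(\mathcal{T}_\infty)
\]
of complete metrics, whose definition is recalled below. We give a simpler proof of his theorem, with a stronger conclusion. We write $\|\Sigma\|$ for the area of $\Sigma$, $[\Sigma]$ for its varifold, $\mathbf F$ for the varifold distance of \cite{Pitts}, and $d_S:=\min\{1,\dist(\cdot,S)\}$.

\begin{thm}[Main Theorem]\label{main}
Let $M^{n+1}$ be a smooth manifold with $3\le n+1\le 7$. A $C^\infty$-generic metric $g\in\G$, in the sense of Baire, has the following property. If $S\subset(M,g)$ is a connected, closed, embedded, $2$-sided, stable minimal hypersurface, then there are connected, closed, embedded minimal hypersurfaces $\Sigma_k\subset (M,g)$ such that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\Sigma_k\cap S=\emptyset$,
\item $\|\Sigma_k\|\to\infty$,
\item $\mathbf F\left(\frac{[S]}{\|S\|},\frac{[\Sigma_k]}{\|\Sigma_k\|}\right)\to0$,
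\item $\int_{\Sigma_k}d_S^2<\log\|\Sigma_k\|$.
\end{enumerate}
\end{thm}

\begin{rmk}
Li's theorem is the statement above without connectedness and without (iv). Both additions come at no extra cost. By (iv), the area of $\Sigma_k$ outside any fixed neighborhood of $S$ is $O(\log\|\Sigma_k\|)$. For closed $M$, the theorem of Song--Zhou also gives the asymptotics of the Morse index. That is not part of Li's theorem, and we do not recover it. Connected minimal hypersurfaces of large area in closed manifolds were found, without control of their concentration, in \cite{CM,YLi,StS}.
\end{rmk}

\subsection*{Motivations}
Scarring of minimal hypersurfaces is modeled on the concentration of Laplace eigenfunctions; see \cite{SZ,Li} for this background. On a non-compact manifold some hypothesis is needed to obtain it. For example, the totally geodesic surface in a Fuchsian hyperbolic $3$-manifold is strictly stable and is the only closed minimal surface there. The two hypotheses below are taken from \cite{SongThick}, the first being a weakening of a notion of Gromov \cite{Gro14}.

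\begin{defn}
A complete metric belongs to $\mathcal T_\infty$, and is called \emph{thick at infinity}, if all of its connected, complete minimal hypersurfaces of finite area are compact.
\end{defn}

\begin{defn}
A complete metric belongs to $\mathcal F_{\thin}$, and has a \emph{thin foliation at infinity}, if some proper Morse function $f:M\to[0,\infty)$ satisfies $\|f^{-1}(c)\|\to0$ as $c\to\infty$.
\end{defn}

Complete metrics carry the strong (Whitney) $C^\infty$-topology. They form a Baire space, in which $\G$ is open \cite{SongThick}. If $M$ is closed, $\G$ contains all metrics. Restriction to a compact set is continuous in this topology, and smooth convergence implies strong convergence for metrics that agree outside a fixed compact set.

\subsection*{Challenges and ideas}
We keep the guiding idea of Song--Zhou. Inserting a long cylinder at $S$, as in \cite{SongYau}, makes the $p$-width approximately $p\|S\|$. This number hardly reacts when the metric is enlarged away from $S$, so a hypersurface realizing its derivative has little area there. To carry this out, \cite{Li} develops a min-max theorem for manifolds with both a cylindrical end and a free boundary. It then uses a free boundary multiplicity one theorem, a transversality theorem for $1$-sided free boundary hypersurfaces, coupled local and global perturbations of the metric, and a quantitative constancy theorem. Three observations let us omit all of these.

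First, multiplicity does not matter. The logarithmic derivative of a width is a weighted average over the components of a min-max hypersurface, so we simply keep the best component. A maximum principle forces that component to reach a definite distance from $S$. Since only a tiny fraction of its area lies there, its area is large.

Second, no boundary is needed. We double a large compact domain and stretch the metric on both sides of $S$. The result is a smooth closed manifold, to which the derivative formula of Marques--Neves--Song \cite{MNS} applies as it stands. The component $S$ itself is excluded by also enlarging the metric in a very thin layer around $S$.

Third, a single explicit sweepout handles the cylinder, the core and the thin ends together, and gives $\omega_p\le p\|S\|+C$. The boundedness of this remainder is what yields (iv).

Several techniques are borrowed. Polynomial sweepouts and the Borsuk--Ulam argument go back to Gromov and Guth \cite{Gro88,Guth}; see also \cite{MN17}. Stretching a mean convex foliation, and then applying a varifold maximum principle to the limit, is Song's idea \cite{SongYau}; we implement it with one explicit test vector field. Thickness at infinity is used as in \cite{SongThick,Li}, and the Baire argument follows the pattern of \cite{IMN}. No result of \cite{Li} or \cite{SZ} is used.

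\subsection*{Organization}
Section \ref{s2} states the min-max and compactness theorems that we quote and proves the width estimates. Section \ref{s3} proves a deformation theorem, from which Theorem \ref{main} is deduced in Section \ref{s4}. The Appendix transfers White's bumpy metrics theorem to the strong topology.

\section{Widths of Closed Manifolds and Associated Min-max Theory}\label{s2}

Throughout, ambient manifolds have dimension $3\le n+1\le7$, and hypersurfaces are embedded unless we say otherwise. Index and non-degeneracy refer to the Jacobi operator on normal vector fields. We write $\av_\Sigma\varphi:=\|\Sigma\|^{-1}\int_\Sigma\varphi$.

\subsection{Min-max theory in closed manifolds}
Let $(N,h)$ be closed and connected. Let $\mathcal Z_n$ be the space of mod $2$ boundaries $\partial\Omega$ of sets of finite perimeter, with the flat topology. The map $\Omega\mapsto\partial\Omega$ is a double cover with deck transformation $\Omega\mapsto N\setminus\Omega$, and its class $\bar\lambda$ generates $H^1(\mathcal Z_n;\mathbb Z_2)$ \cite[\S5]{MN21}. A \emph{$p$-sweepout} is a continuous map $\Phi$ from a finite dimensional simplicial complex to $\mathcal Z_n$ such that $\Phi^*\bar\lambda^p\ne0$ and mass does not concentrate. The latter means that the mass of $\Phi(x)$ in balls of radius $\rho$ tends to $0$ uniformly as $\rho\to0$. The \emph{$p$-width} is
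\[
\omega_p(h):=\inf_\Phi\sup_x\mathbf M(\Phi(x))>0 .
\]
If $h\le\kappa^2h'$, then $\omega_p(h)\le\kappa^n\omega_p(h')$. Hence $\log\omega_p$ is continuous in the $C^0$-topology and Lipschitz along smooth paths of metrics.

We quote three theorems. Fix a large integer $q$.

\begin{thm}[{\cite[Lemma 2]{MNS}}]\label{mns}
Every smoothly embedded path $\{h_t\}_{t\in[0,T]}$ of $C^q$ metrics on $N$ has arbitrarily small smooth perturbations $\{h'_t\}$ with the following property. For almost every $t$ and every $p$, there are finitely many disjoint, connected, closed minimal hypersurfaces $\Gamma_l\subset(N,h_t')$ of index at most $p$, and positive integers $m_l$, such that
\[
\omega_p(h'_t)=\sum_lm_l\|\Gamma_l\|,\qquad
\frac{d}{dt}\omega_p(h'_t)=\sum_lm_l\int_{\Gamma_l}\tfrac12\Tr_{\Gamma_l}\partial_th'_t .
\]
\end{thm}

\begin{thm}[Sharp \cite{Sharp}]\label{sharp}
Let $h_j\to h$ in $C^q_{\mathrm{loc}}$ on a manifold without boundary, with $h$ smooth. Let $\Sigma_j$ be properly embedded $h_j$-minimal hypersurfaces of uniformly bounded area and index at most $p$. Then a subsequence converges, as varifolds and locally in the Hausdorff sense, to a smooth, properly embedded $h$-minimal hypersurface with positive integer multiplicities, finite area and index at most $p$.
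\end{thm}

The proof of Theorem \ref{sharp} is local; see \cite[Theorem 2.4]{BS}. It is used for $C^q$ metrics in \cite{MNS} and on open manifolds in \cite{SongThick}. By a diagonal argument, $h_j$ and $\Sigma_j$ need only be defined on open sets that exhaust the manifold.

\begin{thm}[Solomon--White \cite{SW}, {\cite[Theorem 4]{W10}}]\label{sw}
Let $S$ be a connected, closed, $2$-sided minimal hypersurface. Let $V$ be a stationary integral $n$-varifold in a tubular neighborhood of $S$, supported on one closed side of $S$. Then $V$ is the sum of a varifold supported in $S$ and a varifold whose support is disjoint from $S$.
\end{thm}

\subsection{Linear bounds for the widths}
By the Morse lemma, the level sets of a Morse function have area $O(\rho^n)$ in balls of radius $\rho$. This bound is uniform in the level, and in the center as it ranges over a compact set.

\begin{lem}\label{upper}
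Let $Z\subset N$ be a closed subset of a finite union of closed hypersurfaces, and let $N\setminus Z$ be a disjoint union of open sets $P_1,\dots,P_k$. Suppose that for each $i$ there is a Morse function $f_i$, defined near $\overline{P_i}$, whose level sets have area at most $a$ in $P_i$. Then
\[
\omega_p(h)\le pa+\|Z\|\quad\text{for all }p .
\]
\end{lem}

\begin{proof}
Add constants to the $f_i$ so that their ranges $f_i(\overline{P_i})$ are disjoint, and let $F:=f_i$ on $P_i$. Every level set of $F$ then has area at most $a$. For a unit vector $b\in\mathbb R^{p+1}$ put
\[
\Omega_b:=\{b_0+b_1F+\dots+b_pF^p<0\}.
\]
Level sets of $F$ have zero volume. So $\Omega_b$ depends continuously on $b$ in measure, and $\Omega_{-b}$ is its complement up to a null set. Thus $[b]\mapsto\partial\Omega_b$ is a continuous map $\mathbb{RP}^p\to\mathcal Z_n$ which pulls back $\bar\lambda$ to the generator. The boundary of $\Omega_b$ lies in the union of $Z$ and at most $p$ level sets of $F$. Hence its mass does not concentrate and is at most $pa+\|Z\|$.
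\end{proof}

\begin{lem}\label{lower}
Let $(S^n,\gamma)$ be closed and connected. There is $C=C(S,\gamma)$ such that, if $N$ contains a region $S\times[0,pL]$ on which $h\ge\gamma+ds^2$, then
\[
\omega_p(h)\ge\frac{p\,\|S\|_\gamma}{1+C/L}.
\]
\end{lem}

\begin{proof}
Divide the region into $p$ cylinders of length $L$, and measure volume and perimeter in them with the product metric. Every $p$-sweepout $\Phi:X\to\mathcal Z_n$ contains some $\partial\Omega$ such that $\Omega$ occupies exactly half of each cylinder. Otherwise the $p$ differences between the volumes of $\Omega$ and of its complement would define an odd map from the induced double cover of $X$ to $\mathbb R^p\setminus\{0\}$. Then $\Phi^*\bar\lambda$ would be pulled back from $\mathbb{RP}^{p-1}$, and its $p$-th power would vanish.

Let $P$ be the perimeter of this $\Omega$ in one open cylinder $S\times(0,L)$, and let $\alpha(s)\in[0,1]$ be the fraction of $S\times\{s\}$ that it occupies. The Poincar\'e inequality for $BV$ functions on $S$, integrated in $s$, gives
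\[
\int_0^L\alpha(1-\alpha)\,ds\le C'P,\qquad C'=C'(S,\gamma).
\]
Since $\int\alpha=\int(1-\alpha)=L/2$, the essential infima of $\alpha$ and of $1-\alpha$ are both at most $2C'P/L$. The total variation of $\|S\|_\gamma\,\alpha$ is at most $P$, so $P\ge\|S\|_\gamma(1-4C'P/L)$. Solve for $P$ and sum over the cylinders.
\end{proof}

\subsection{Widths along a conformal path}
The next lemma is our substitute for a multiplicity one theorem.

\begin{lem}\label{mean}
Let $h_0$ be a smooth metric on $N$, let $\varphi\ge0$ be smooth and not identically zero, and let $h_t:=e^{2t\varphi/n}h_0$ for $t\in[0,T]$. For every $p$ there are $t\in[0,T]$ and a connected, closed minimal hypersurface $\Sigma\subset(N,h_t)$ with
\[
\Index(\Sigma)\le p,\qquad\|\Sigma\|\le\omega_p(h_T),\qquad
\av_\Sigma\varphi\le\frac1T\log\frac{\omega_p(h_T)}{\omega_p(h_0)} .
\]
\end{lem}

\begin{proof}
Take perturbations $\{h^i_t\}$ as in Theorem \ref{mns} which converge to $\{h_t\}$. Since $t\mapsto\log\omega_p(h^i_t)$ is Lipschitz, there is a time $t_i$ at which the conclusion of that theorem holds and the derivative of this function is at most its mean slope on $[0,T]$. This derivative is a convex combination of the numbers $\av_{\Gamma_l}\frac12\Tr_{\Gamma_l}\partial_th^i_t$, with weights $m_l\|\Gamma_l\|/\omega_p$. Let $\Sigma^i$ be the $\Gamma_l$ for which that number is least. As $\frac12\Tr_P\partial_th_t=\varphi$ for every $n$-plane $P$, and $\omega_p(h_t)\le\omega_p(h_T)$, the $\Sigma^i$ satisfy the three inequalities up to errors tending to $0$.

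Pass to a subsequence with $t_i\to t$. By Theorem \ref{sharp}, a further subsequence of $\Sigma^i$ converges to a positive multiple of a connected minimal hypersurface $\Sigma\subset(N,h_t)$. Averages do not see the multiplicity, so $\Sigma$ is as required.
\end{proof}

\subsection{A constancy lemma}

\begin{lem}\label{constancy}
Let $S$ be a connected, closed, $2$-sided hypersurface in a complete manifold. If $\Sigma_k$ are closed minimal hypersurfaces with $\av_{\Sigma_k}d_S^2\to0$, then $\mathbf F\big([S]/\|S\|,[\Sigma_k]/\|\Sigma_k\|\big)\to0$.
\end{lem}

\begin{proof}
The probability measures $[\Sigma_k]/\|\Sigma_k\|$ concentrate over the compact set $S$. So every subsequence has a further subsequence converging weakly to a stationary varifold $V$ of mass one supported in $S$. The constancy theorem \cite[\S41]{Simon} gives $V=[S]/\|S\|$. (Testing with $\nabla d_S^2$, cut off near $S$, shows that $V$-almost every plane is tangent to $S$. Testing with fields tangent to $S$ then shows that the weight of $V$ is a multiple of area.) On probability measures, $\mathbf F$ metrizes weak convergence.
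\end{proof}

\section{Metric deformation and concentration of minimal hypersurfaces}\label{s3}

\begin{thm}\label{deform}
Let $\mathcal U\subset\G$ be open, let $g\in\mathcal U$, and let $S\subset(M,g)$ be a connected, closed, $2$-sided, strictly stable minimal hypersurface. There is a constant $C_*$ with the following property. For every $A>0$ there are a metric $g'\in\mathcal U$ in which $S$ is minimal, and a connected, closed, non-degenerate minimal hypersurface $\Sigma\subset(M,g')$, such that, with respect to $g'$,
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\Sigma\cap S=\emptyset$,
\item $\|\Sigma\|>A$,
\item $\int_\Sigma d_S^2\le C_*$.
\end{enumerate}
\end{thm}

\begin{proof}
We work in the component of $M$ containing $S$, so we may assume that $M$ is connected. The symbol $\|S\|$ denotes the $g$-area.

\medskip\noindent\textbf{Step 1: the deformation.}
Let $\phi>0$ be a first eigenfunction of the Jacobi operator of $S$, with eigenvalue $\lambda>0$. The normal graph of $r\phi$ has mean curvature $\lambda\phi r+O(r^2)$ in the direction of increasing $r$. Replace $\phi$ by a small multiple. Then the graphs with $|r|\le1$ foliate a compact neighborhood $Q$ of $S$, and their mean curvature has the sign of $r$. Following the gradient lines of $r$, we identify $Q$ with $S\times[-1,1]$ so that
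\begin{equation}\label{fol}
g=u^2dr^2+\gamma_r,\qquad\text{and}\qquad \mu:=\tfrac12\Tr_{\gamma_r}\partial_r\gamma_r\ \text{ has the sign of }r .
\end{equation}
Here $u>0$ is a function on $Q$, and $\gamma_r$ is a metric on $S$.

Fix a smooth $\psi:M\to[0,1]$ which equals $r^2$ on $\{|r|\le\frac12\}$, is a nondecreasing function of $|r|$ on $Q$, and equals $1$ outside $\{|r|<\frac34\}$. Put
\[
g_t:=e^{2t\psi/n}g .
\]
Then $S$ is minimal for every $g_t$. The metrics $e^{-2t/n}g_t$ agree with $g$ outside $Q$, so we can fix $T\in(0,1]$ such that they lie in $\mathcal U$ for all $t\in[0,T]$. In particular these $g_t$ are thick at infinity.

\medskip\noindent\textbf{Step 2: closed manifolds with long necks.}
Let $f$ be the Morse function of the thin foliation of $g$, and let $j$ be a large integer. If $M$ is closed, put $N_j=M_j=M$. Otherwise choose increasing regular values $c_j>j$ of $f$. Let $D_j$ be the component of $\{f\le c_j\}$ containing $S$, and let $N_j$ be the double of $D_j$. Normal collars give $N_j$ a smooth structure in which the doubled metric is continuous. We smooth this metric in a thin neighborhood of $\partial D_j$, increasing areas by a factor of at most $2$. The sets $M_j:=D_j\cap\{f<j\}$ are open and exhaust $M$. We view $M_j$ inside the first copy of $D_j$, where we may assume that the metric is unchanged, and we extend $\psi$ by $1$ to $N_j$.

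Write $\epsilon=1/j$. Choose smooth even functions $\vartheta=\vartheta_j(r)$ and $\chi=\chi_j(r)$ such that
\begin{itemize}
\item $\vartheta\ge1$, $\ \vartheta=1$ outside $\{\epsilon/2<|r|<\epsilon\}$, and $\int_{\epsilon/2}^\epsilon\vartheta\,dr=j$;
\item $\chi(0)=1$, $\ \chi$ is nonincreasing in $|r|$, and $\chi=0$ outside $\{|r|<\epsilon/2\}$.
\end{itemize}
Let $\hat g_j$ be the metric on $N_j$ obtained by replacing $g$ with $\vartheta^2u^2dr^2+\gamma_r$ on $Q\subset M_j$. For $t\in[0,T]$ put
\[
h_{j,t}:=e^{2(t\psi+(t-1)\chi)/n}\,\hat g_j=e^{2t(\psi+\chi)/n}\,h_{j,0}.
\]
Note that
\begin{equation}\label{agree}
h_{j,t}=g_t\quad\text{on }M_j\setminus\{|r|\le\epsilon\}.
\end{equation}
For $h_{j,t}$, the area element of the leaves in $Q$ has logarithmic $r$-derivative $\mu+t\psi'+(t-1)\chi'$. This still has the sign of $r$, because $0\le t\le1$. So each leaf other than $S$ has nonzero mean curvature vector pointing towards $S$. By the maximum principle at a maximum of $|r|$,
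\begin{equation}\label{onlyS}
\text{a connected, closed $h_{j,t}$-minimal hypersurface contained in $Q$ must be $S$.}
\end{equation}

\medskip\noindent\textbf{Step 3: min-max.}
We claim that there is $C_0$, independent of $p$, such that for each $p$ and all large $j$,
\begin{equation}\label{widths}
\omega_p(h_{j,0})\ge p\|S\|-1,\qquad\omega_p(h_{j,T})\le p\|S\|+C_0 .
\end{equation}

On $\{\epsilon/2\le r\le\epsilon\}$, use the coordinate $s$ with $ds=(\min u)\,\vartheta\,dr$. It ranges over an interval of length $j\min u$. For any fixed $\kappa<1$ and large $j$ we have $h_{j,0}\ge\kappa\gamma_0+ds^2$ there. Lemma \ref{lower}, with $\kappa$ close to $1$, gives the first inequality.

For the second, choose $c_0$ so that the level sets $\{f=c\}$ with $c>c_0$ have $g$-area at most $\|S\|/6$. Cover $\{f\le c_0\}$ by finitely many small geodesic balls, in each of which all level sets of $f$ have $g$-area at most $\|S\|/6$. Let $Z_0$ be the union of their boundary spheres. It divides $M$ into finitely many open pieces, in each of which the level sets of $f$ obey this bound.

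Now divide $N_j$ as follows. The neck $\{|r|<\epsilon\}$ is one piece, with the function $r$. Its level sets have $h_{j,T}$-area at most $\|S\|+o(1)$ as $j\to\infty$. Cut the rest of $N_j$ along $\partial D_j$ and along the two copies of $Z_0$, and use the function $f$ on each piece. Outside the neck, $h_{j,T}$-areas exceed $g$-areas by a factor of at most $2e<6$, so these level sets have area at most $\|S\|$. Since $\|\partial D_j\|_g\to0$, all the cuts together have area at most $2\|S\|+12\|Z_0\|_g+o(1)$. Lemma \ref{upper} gives the second inequality with $C_0:=2\|S\|+12\|Z_0\|_g+1$.

Put $C_1:=2(C_0+1)/(T\|S\|)$ and \emph{fix an integer $p>C_1$}. Apply Lemma \ref{mean} with $\varphi=\psi+\chi$. By \eqref{widths}, for all large $j$ we obtain $t_j\in[0,T]$ and a connected, closed minimal hypersurface $\Sigma_j\subset(N_j,h_{j,t_j})$ with
\begin{equation}\label{sigma}
\Index(\Sigma_j)\le p,\qquad\|\Sigma_j\|\le p\|S\|+C_0,\qquad
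\av_{\Sigma_j}(\psi+\chi)\le\frac{C_0+1}{T(p\|S\|-1)}\le\frac{C_1}p<1 .
\end{equation}
The function $\psi+\chi$ equals $1$ on $S$ and outside $Q$. So $\Sigma_j\ne S$, and $\Sigma_j$ meets $Q$. By \eqref{onlyS} it is not contained in $Q$. Being connected, $\Sigma_j$ contains a point $x_j\in\partial Q$.

Pass to a subsequence with $t_j\to t$ and $x_j\to x$. By \eqref{agree}, \eqref{sigma} and Theorem \ref{sharp}, we may assume that $\Sigma_j$ converges in $M\setminus S$ to a properly embedded $g_t$-minimal hypersurface $\Gamma\subset M\setminus S$ of finite area, with $x\in\Gamma$. Let $V$ be the limit varifold, that is, $\Gamma$ with its multiplicities.

\medskip\noindent\textbf{Step 4: $\Gamma$ does not accumulate on $S$.}
We treat the side $r>0$; the other side is the same. In this step, constants $C$ may depend on $p$, but not on $j$ or on the small number $\delta\in(0,\frac12)$ below. For an $n$-plane $P$, let $\theta$ be its angle with the leaf through its base point. We first prove that
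\begin{equation}\label{tilt}
\int_{\{0<r<\delta\}}\sin^2\theta\,dV\le C\delta^2\quad\text{for all small }\delta .
\end{equation}

On $\{\epsilon/2\le r\le\frac12\}$ we have $h:=h_{j,t_j}=\vartheta^2v^2dr^2+\sigma_r$, where $g_{t_j}=v^2dr^2+\sigma_r$. The metrics $g_{t_j}$ are uniformly controlled on $Q$, and $S$ is minimal for them. Hence
\[
|\partial_r\log v|+|\partial_r\sigma_r|\le C,\qquad|\Tr_{\sigma_r}\partial_r\sigma_r|\le Cr .
\]
Let $\zeta(r)\ge0$ be Lipschitz and supported in $[\epsilon/2,\frac12]$, and let $X:=\vartheta^{-1}\zeta\,\partial_r$. The terms containing $\vartheta'$ cancel in the Lie derivative, which is
\[
\mathcal L_Xh=\vartheta^{-1}\big[\,2(\zeta'+\zeta\,\partial_r\log v)\,\vartheta^2v^2dr^2+\zeta\,\partial_r\sigma_r\big].
\]
The $h$-trace of $\vartheta^2v^2dr^2$ over $P$ is $\sin^2\theta$. That of $\partial_r\sigma_r$ is $\Tr_{\sigma_r}\partial_r\sigma_r-\partial_r\sigma_r(w,w)$, where $w$ is the component of the unit normal of $P$ tangent to the leaf, so that $|w|=\sin\theta$. Therefore
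\[
\divergence_PX=\tfrac12\Tr_P\mathcal L_Xh\le\vartheta^{-1}\big[\zeta'\sin^2\theta+C\zeta(\sin^2\theta+r)\big].
\]
For $\epsilon<\delta$ and $r\ge\epsilon/2$, choose
\[
\zeta(r):=\rho(r)\,(\delta-r)_+,\qquad\rho(r):=\min\Big\{1,\ \frac1j\int_{\epsilon/2}^r\vartheta\Big\}.
\]
On $(\epsilon/2,\delta)$ we have $\zeta\le\delta\rho$ and $\zeta'\le\delta\vartheta/j-\rho$, and so
\[
\divergence_PX\le\frac\delta j+C\delta^2-(1-C\delta)\frac\rho\vartheta\sin^2\theta .
\]
Take $\delta$ so small that $C\delta\le\frac12$. The integral of $\divergence_{\Sigma_j}X$ over $\Sigma_j$ vanishes, and $\rho=\vartheta=1$ for $r\ge\epsilon$. Hence
\[
\int_{\Sigma_j\cap\{\epsilon<r<\delta\}}\sin^2\theta\le2\Big(\frac\delta j+C\delta^2\Big)\|\Sigma_j\| .
\]
Letting $j\to\infty$ proves \eqref{tilt}.

Let $V_+$ be the restriction of $V$ to $\{0<r<1\}$. We regard it as an integral varifold in $\{|r|<1\}$ with no mass on $S$, and show that it is $g_t$-stationary there. Let $Y$ be a smooth vector field compactly supported in $\{|r|<1\}$. Let $\beta_\delta(r)$ be a cutoff which vanishes for $r\le\delta/2$, equals $1$ for $r\ge\delta$, and has $|\beta_\delta'|\le4/\delta$. The first variation of $V_+$ along $\beta_\delta Y$ is zero. By the Cauchy--Schwarz inequality and \eqref{tilt},
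\[
\Big|\int\beta_\delta\divergence_PY\,dV_+\Big|\le\frac{C\sup|Y|}\delta\int_{\{0<r<\delta\}}\sin\theta\,dV
\le C\sup|Y|\cdot\|V\|(\{0<r<\delta\})^{1/2}.
\]
The right side tends to $0$ with $\delta$, because $V$ has finite mass. So $V_+$ is stationary. Since it has no mass on $S$, Theorem \ref{sw} shows that its support is disjoint from $S$.

\medskip\noindent\textbf{Step 5: conclusion.}
By Step 4, $\Gamma$ is properly embedded in $M$, and hence complete. Since $g_t$ is thick at infinity, the component $\Gamma_0$ of $\Gamma$ through $x$ is compact. Choose a compact neighborhood $K\subset M\setminus S$ of $\Gamma_0$ whose boundary misses $\Gamma$. For large $j$ we have $x_j\in K$ and, by Hausdorff convergence, $\Sigma_j\cap\partial K=\emptyset$. As $\Sigma_j$ is connected, it lies in $K$.

Fix such a $j$, large enough that $K\subset M_j\setminus\{|r|\le\epsilon\}$. By \eqref{agree}, $\Sigma:=\Sigma_j$ is a connected, closed minimal hypersurface of $(M,g_{t_j})$ disjoint from $S$. It meets $\partial Q$, and $\psi=1$ on a fixed neighborhood of $\partial Q$. The monotonicity formula therefore gives $\int_\Sigma\psi\ge c$, where $c>0$ is independent of $p$. Together with \eqref{sigma}, this yields
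\[
\|\Sigma\|\ge\frac{c\,p}{C_1},\qquad\int_\Sigma\psi\le C_1(\|S\|+C_0).
\]
Moreover $d_S^2\le C_2\psi$ for all the metrics $e^{-2t/n}g_t$, $t\in[0,T]$, with a single constant $C_2$. Rescaling $g_{t_j}$ to $e^{-2t_j/n}g_{t_j}\in\mathcal U$ multiplies areas by a factor in $[1/e,1]$. Thus, for large $p$, this metric satisfies (i)--(iii) with a constant independent of $p$.

It remains to make $\Sigma$ non-degenerate, which we do as in \cite[Proposition 2.3]{IMN}. Let $\xi$ be a smooth function, compactly supported in $M\setminus S$, which equals $\dist(\cdot,\Sigma)^2$ near $\Sigma$. Multiplying the metric by $e^{-2\kappa\xi}$ keeps $\Sigma$ minimal, preserves its induced metric, and shifts its Jacobi spectrum by $2n\kappa$. For small $\kappa>0$ the resulting metric $g'$ lies in $\mathcal U$ and makes $\Sigma$ non-degenerate, while $d_S$ changes by a factor of at most $2$.
\end{proof}

\section{Generic scarring along stable hypersurfaces}\label{s4}

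We use the following standard consequence of White's bumpy metrics theorem, proved in the Appendix.

\begin{lem}\label{bumpy}
For a generic $g\in\G$, every connected, closed, $2$-sided, stable minimal hypersurface is strictly stable.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
The space of connected, closed, $2$-sided hypersurfaces of $M$, with the smooth topology, has a countable base $\{\mathcal B_i\}$. Let $\mathcal O_i$ be the largest open subset of $\G$ on which $\mathcal B_i$ contains exactly one minimal hypersurface $S_i(g)$, and on which $S_i(g)$ is strictly stable and depends continuously on $g$. By the implicit function theorem \cite[Theorem 2.1]{W91}, a non-degenerate closed minimal hypersurface persists, uniquely and continuously, under small changes of the metric. So every connected, closed, $2$-sided, strictly stable minimal hypersurface of a metric $g\in\G$ equals $S_i(g)$ for some $i$ with $g\in\mathcal O_i$.

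For $k\in\mathbb N$, let $\mathcal W_{i,k}$ be the set of $g\in\mathcal O_i$ that admit a connected, closed, non-degenerate minimal hypersurface $\Sigma$ with
\[
\Sigma\cap S_i(g)=\emptyset,\qquad\|\Sigma\|>k,\qquad\int_\Sigma d_{S_i(g)}^2<\log\|\Sigma\| .
\]
This set is open, again by the implicit function theorem. It is also dense in $\mathcal O_i$. Indeed, given an open set $\mathcal U\subset\mathcal O_i$ and $g\in\mathcal U$, apply Theorem \ref{deform} to $S=S_i(g)$ with $A=\max\{k,e^{C_*}\}$. Since $S$ is minimal for $g'$, we have $S_i(g')=S$, and so $g'\in\mathcal W_{i,k}\cap\mathcal U$.

Hence each set $\mathcal W_{i,k}\cup(\G\setminus\overline{\mathcal O_i})$ is open and dense in $\G$. A generic metric $g$ lies in all of these sets and satisfies Lemma \ref{bumpy}. Let $S\subset(M,g)$ be as in the theorem. Then $S=S_i(g)$ for some $i$ with $g\in\mathcal O_i$, so $g\in\mathcal W_{i,k}$ for every $k$. This provides hypersurfaces $\Sigma_k$ satisfying (i), (ii) and (iv). Finally, (ii) and (iv) give $\av_{\Sigma_k}d_S^2\to0$, and (iii) follows from Lemma \ref{constancy}.
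\end{proof}

\section{Appendix: Proof of Lemma \ref{bumpy}}

\begin{proof}
Fix a compact set $K\subset M$ and $A>0$. Let $\mathcal D$ be the set of $g\in\G$ for which $K$ contains a connected, closed, $2$-sided minimal hypersurface with area at most $A$ and first Jacobi eigenvalue $0$. Countably many pairs $(K,A)$ suffice, so it is enough to show that $\mathcal D$ is nowhere dense.

White's theorem \cite[Theorem 2.1]{W17} says that, for a generic smooth metric on a closed manifold, no closed immersed minimal submanifold has a nonzero Jacobi field. Embed a compact neighborhood of $K$ in a closed manifold, extend the metric, perturb it there by White's theorem, and cut off the perturbation outside a smaller neighborhood of $K$. This shows that the metrics for which all closed immersed minimal hypersurfaces in $K$ are non-degenerate are dense in $\G$.

No such metric $g$ lies in $\overline{\mathcal D}$. Otherwise there would be $g_i\in\mathcal D$ converging smoothly to $g$ near $K$, with hypersurfaces $S_i$ as in the definition of $\mathcal D$. By the curvature estimates for stable hypersurfaces of bounded area \cite{SS}, a subsequence of $S_i$ would converge smoothly to a finite cover of a closed $g$-minimal hypersurface in $K$. This cover would have first Jacobi eigenvalue $0$, a contradiction.
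\end{proof}

\end{document}
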